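# Source-independent homodyne quantum random number generator with correlated measurement outcomes, certified by the laser linewidth

Claude

*Autonomous unpublished manuscript*

**Abstract.** Existing security proofs for fast homodyne quantum random number generators (QRNGs) with correlated samples assume that the source is Gaussian, stationary and symmetric in phase space. We remove all three assumptions without adding a modulator or a detector, relying instead on the phase diffusion of the local oscillator. The adversary may prepare the light and the electronic noise in any entangled state, and she may learn the oscillator phase exactly after a delay. We prove a composable finite-size bound that includes the finite detector bandwidth and a non-ideal, saturating digitizer. For long runs and long delays, with a fine digitizer of wide range, the rate exceeds the published Gaussian bounds by at least 0.27 bit per sample and reaches the optimum of a trusted Gaussian source. For an example built on published detector parameters, a 2 s run is certified to give 11.26 bit per sample, where the Gaussian analysis gave 10.74 bit.

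---

A cryptographic key is only as private as the random numbers from which it is made. Homodyne detection of vacuum fluctuations [1] is among the fastest ways to produce such numbers.

Gehring *et al.* [2,3] bounded the entropy of this generator against quantum side information, taking into account the correlations caused by a finite bandwidth. Bruynsteen *et al.* [4] extended the analysis to arbitrary noise spectra and reached 100 Gbit/s, and the framework remains in use [5]. It has three limitations.

First, the source is trusted to be Gaussian, stationary and phase symmetric. Data from one fixed quadrature cannot confirm this, since randomly displaced squeezed states reproduce those data and can leave the user with no privacy [6].

Second, the correlated process is replaced by an effective independent and identically distributed (i.i.d.) one, whose min-entropy is smaller than the extractable randomness.

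Third, the known ways to remove trust in the source change the apparatus. They use quadrature switching [7,8], heterodyne detection [9], a trusted vacuum port with a monitoring detector [10], or trusted loss with a single-photon monitor [11]. The closest work to ours is that of Smith *et al.* [6], who introduced the idea of obtaining source independence from the random phase of the local oscillator (LO). Their proof needs a gain-switched laser with a fresh uniform phase for each sample, which the adversary never learns. They limited the clock to 50 MHz to suppress detector ringing and correlations.

Here we show that the slow phase drift of an ordinary continuous-wave LO is enough, even if the phase becomes public. We 1) prove finite-size security against general attacks, with no test rounds and no basis choice, 2) treat the bandwidth and the analog-to-digital converter (ADC) directly, without an effective i.i.d. model, and 3) show that source independence has no asymptotic cost in rate. The work is theoretical.

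## I. Setting the stage

A run consists of $n$ consecutive blocks of duration $T$. Block $j$ starts at time $t_j$ and contains $m+w$ samples, of which the first $w$ are discarded. We write $\log$ for the logarithm in base 2 and $\mathbf 1$ for indicator functions and spectral projectors.

*Detector.* We use the linear model of homodyne detection with a strong LO of phase $\theta(t)$. The retained samples of block $j$ form a vector $\hat y_j$ of commuting observables,

$$
\hat y_{j,i}(\theta)=\int dt\,\chi_i(t-t_j)\left[\hat a(t)e^{-i\theta(t)}+\hat a^\dagger(t)e^{i\theta(t)}\right]+\hat u_{j,i},\qquad i=1,\dots,m, \tag{1}
$$

where $[\hat a(t),\hat a^\dagger(t')]=\delta(t-t')$. The real response functions $\chi_i$ vanish outside $[0,T]$, which holds if the detector memory is at most $w$ samples. The electronic noise $\hat u_{j,i}$ consists of commuting observables of an ancilla. We call $A_j$ the field in block $j$ together with its ancilla.

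The vacuum contribution to the covariance matrix is $C_{ii'}=\int dt\,\chi_i\chi_{i'}$. Calibration supplies a gain $g>0$ such that $\det C\ge g^{2m}$.

*ADC.* Each output code is either an overflow code or guarantees that the analog value lies in a known interval of length at most $\Delta$. The intervals may overlap. Within this constraint the ADC may be nonlinear, be noisy and have memory. A block without overflow thus confines $\hat y_j$ to a *cell* $I\subset\mathbb R^m$ of volume $|I|\le\Delta^m$.

*Adversary.* The phase $\theta$ is a classical random process. For each trajectory, the adversary prepares an arbitrary pure state $\psi_\theta$ of $A_1\cdots A_nE$ and keeps $E$. Her only restriction is a delay $\tau>0$: the reduced state of $A_1\cdots A_j$ may depend on the phase only up to time $t_j-\tau$. After the run she receives the whole trajectory, so the phase itself supplies no private randomness.

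*Phase.* Let $\mathbb E_j$ be the average over $\theta$, conditioned on the trajectory up to $t_j-\tau$. We assume that there are $\varphi\in(0,\pi/2]$, $\kappa\ge1$ and $\eta\in[0,1]$ such that

$$
\mathbb E_j F(\theta+\varphi)\le\kappa\,\mathbb E_jF(\theta)+\eta \tag{2}
$$

for every function $0\le F\le1$ of the phase within block $j$. Section III derives Eq. (2) from the laser linewidth. Some such condition is necessary, because a predictable phase allows the squeezed-state attack mentioned above.

*Protocol.* The user fixes a set $G\subset\mathbb R^m$ of expected outcomes and an integer $K$. A block is *flagged* if it contains an overflow or if its cell is not contained in $G$. The run is aborted if more than $K$ blocks are flagged. Otherwise the digitized record $\bar X$ is Toeplitz-hashed to a string $Z$ of $\ell$ bits, using an independent seed. We call the output $\epsilon$-secure if

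$$
\tfrac12\big\|\rho_{ZE}-2^{-\ell}\mathbb 1_Z\otimes\rho_E\big\|_1\le\epsilon, \tag{3}
$$

where $\rho$ is the subnormalized state of accepted runs and $E$ now includes $\theta$ and the seed.

We use the leftover hash lemma in the following form [12]. Suppose that the unnormalized states of $E$ for outcomes $k$ obey $\rho_E^k\le2^{-H}\gamma_E$ with $\operatorname{tr}\gamma_E\le1$. Then the distance in Eq. (3) is at most $\frac12 2^{(\ell-H)/2}$.

## II. Security analysis

Privacy of one quadrature follows from a bound on the spread of another [7,13], which is normally measured in test rounds. By Eq. (2), a rotated quadrature is statistically dominated by the measured one. We use this to let the generation data serve as their own test.

### A. A single block

Let $\hat y_j'=\hat y_j(\theta+\varphi)$ be the samples that a shifted LO would have produced. Define the projectors

$$
P_j=\mathbf 1[\hat y_j\notin G],\qquad P_j'=\mathbf 1[\hat y'_j\notin G].
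$$

Applying Eq. (2) to $F(\theta)=\langle v|P_j(\theta)|v\rangle$ for every unit vector $v$ gives the operator inequality $\mathbb E_jP_j'\le\kappa\,\mathbb E_jP_j+\eta$.

Equation (1) implies $[\hat y_{j,i},\hat y'_{j,i'}]=2iC_{ii'}\sin\varphi$, however the phase varies within the block. Hence $\hat q=C^{-1/2}\hat y_j$ and $\hat p=C^{-1/2}\hat y'_j/\sin\varphi$ are the quadratures of $m$ modes, with $[\hat q_i,\hat p_{i'}]=2i\delta_{ii'}$. These modes form a tensor factor of $A_j$, on which $|\langle q|p\rangle|^2=(4\pi)^{-m}$. Bounding the operator norm on this factor by the Hilbert–Schmidt norm, as in Ref. [14], we find

$$
\big\|\mathbf 1_I(\hat y_j)\,\mathbf 1_G(\hat y_j')\big\|^2\le\frac{|I|\,|G|}{(4\pi\sin\varphi)^m\det C}\le2^{-h},\qquad h=\log\frac{(4\pi g^2\sin\varphi)^m}{\Delta^m|G|}. \tag{4}
$$

The next subsection uses only these two facts. It applies to any projectors $Q_j$ on $A_j$ that depend on the phase within block $j$ and satisfy

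$$
\mathbb E_jQ_j\le\kappa\,\mathbb E_jP_j+\eta,\qquad
\big\|\mathbf 1_I(\hat y_j)(1-Q_j)\big\|^2\le2^{-h}\quad\text{for all cells }I\subset G, \tag{5}
$$

with $h\ge1$. We have just shown that $Q_j=P_j'$ is one such choice.

### B. Beyond a single block: general attacks

Introduce the counting operators and projectors

$$
D=\sum_jP_j,\qquad D'=\sum_jQ_j,\qquad\Pi=\mathbf 1[D\le K],\qquad\Pi'=\mathbf 1[D'\le K'],
$$

where

$$
K'=15\kappa K+5\eta n+19\kappa r\ln\frac{64r}{\epsilon^2},\qquad r=1+\lceil\tau/T\rceil. \tag{6}
$$

The central step is the counting bound

$$
\mathbb E_\theta\big\|(1-\Pi')\,\Pi\,\psi_\theta\big\|^2\le\frac{\epsilon^2}{16}, \tag{7}
$$

which we prove in Appendix A. It plays the role of a quantum sampling bound [15]. A sampling argument does not apply here, because $D$ and $D'$ do not commute and refer to the same blocks.

Fix $\theta$, and let $M_k$ be the POVM element of an accepted record $k$. Let $J_k$ be the product of the projectors $\mathbf 1_I(\hat y_j)$ over the cells of its unflagged blocks. The ADC model gives $M_k\le J_k\le\Pi$. The accepted state is therefore unchanged if we replace $\psi_\theta$ by $\Pi\psi_\theta$.

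We then replace $\Pi\psi_\theta$ by $\tilde\psi_\theta=\Pi'\Pi\psi_\theta$. This changes the accepted state by at most $\|(1-\Pi')\Pi\psi_\theta\|$ in trace distance. By Eq. (7), the average change is at most $\epsilon/4$.

To bound the entropy of $\tilde\psi_\theta$, put $c=2^{-h}\le1/2$ and note that

$$
\Pi'\le c^{\,D'-K'}=c^{-K'}\bigotimes_j\,(1-Q_j+cQ_j).
$$

Multiply by $J_k$ on both sides. By Eq. (5), each of the at least $n-K$ unflagged blocks contributes a factor of norm at most $2c$. Every other block contributes at most 1. Thus

$$
\|\Pi'M_k\Pi'\|\le\|\Pi'J_k\Pi'\|=\|J_k\Pi'J_k\|\le2^{n}c^{\,n-K-K'}=:2^{-H}.
$$

Since $\tilde\psi_\theta=\Pi'\tilde\psi_\theta$, the corresponding states of the adversary obey $\tilde\rho_E^k\le2^{-H}\operatorname{tr}_A|\tilde\psi_\theta\rangle\langle\tilde\psi_\theta|$. We apply the leftover hash lemma for each $\theta$ and use the triangle inequality twice. The distance in Eq. (3) is then at most $2(\epsilon/4)+\frac122^{(\ell-H)/2}$.

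This proves our main result. **Whenever Eq. (5) holds, the output is $\epsilon$-secure against every attack allowed in Sec. I, provided that**

$$
\boxed{\;\ell\le(n-L)\,h-n-2\log\frac1\epsilon,\qquad L=16\kappa K+5\eta n+19\kappa r\ln\frac{64r}{\epsilon^2}.\;} \tag{8}
$$

To make Eq. (8) explicit, let $\Sigma$ be the covariance matrix expected of an honest block, and take $G=\{y:\ y^T\Sigma^{-1}y\le m(1+\gamma)\}$. The volume of this ellipsoid is at most $[2\pi e(1+\gamma)]^{m/2}\sqrt{\det\Sigma}$, so Eq. (4) gives

$$
\frac hm\ge\log\frac{4\pi g^2\sin\varphi}{\Delta}-\frac12\log\left[2\pi e(1+\gamma)(\det\Sigma)^{1/m}\right]. \tag{9}
$$

A wrong choice of $\Sigma$ can cause aborts, but it cannot compromise security.

Suppose the honest signal is stationary and Gaussian, with variance $\sigma^2$. For large $m$, $(\det\Sigma)^{1/m}$ tends to the variance conditioned on the past, $\sigma_X^2\le\sigma^2$ [16]. Take $\varphi=\pi/2$ and $\eta=0$, long runs and blocks, and an ADC range wide enough that overflowing blocks are rare. To leading order in $\Delta$, the rate per sample is then

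$$
R_0=\log\left(\sqrt{\frac{8\pi}{e}}\,\frac{g^2}{\sigma_X\Delta}\right). \tag{10}
$$

For comparison, Refs. [2–5] bound from below the min-entropy of a thermal state with gain $g$ and variance $\sigma^2$. To the same order, that min-entropy is at most $\log[\sqrt{2\pi}\,g^2/(\sigma\Delta)]$, the value against an adversary who uses homodyne detection (Appendix B of Ref. [2]). At equal gain, Eq. (10) therefore exceeds those bounds by at least

$$
\frac12\log\frac4e+\log\frac{\sigma}{\sigma_X}>0.27\ \text{bit per sample}. \tag{11}
$$

### C. Optimal rate

If the whole matrix $C$ is known, a different choice of $G$ and $Q_j$ closes the remaining gap. Let the honest blocks be zero-mean Gaussian with covariance $\Sigma$, and let $\nu_i$ be the eigenvalues of $C^{-1/2}\Sigma C^{-1/2}$. We assume that $1<\nu_-\le\nu_i\le\nu_+$ and $C\ge\lambda_0>0$, uniformly in $m$, and that the relative resolution $\varrho=\Delta/\sqrt{\lambda_0}$ is at most 1. Define

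$$
R_m=\frac1m\left[\frac12\log\det(2\pi e\Sigma)-\sum_iS(\nu_i)\right]-\log\Delta, \tag{12}
$$

where $S(\nu)=\frac{\nu+1}2\log\frac{\nu+1}2-\frac{\nu-1}2\log\frac{\nu-1}2$ is the entropy of a thermal mode of variance $\nu$.

Suppose that Eq. (2) holds for all $m$ with $\varphi=\pi/2$, $\eta=0$ and a fixed $\kappa$. This is the case, for example, if a diffusing phase is disclosed only after the run. In Appendix B we construct $G$ and $Q_j$ that satisfy Eq. (5) with

$$
\kappa\to2(1+\kappa),\qquad\eta=O(m^{-1/3}),\qquad h/m=R_m-O(\varrho+m^{-1/3}). \tag{13}
$$

We also show there that, for an ADC range growing as a suitable multiple of $\sigma\sqrt{\ln m}$, an honest block is flagged with probability $O(m^{-1/3})$.

Choose $K=\lceil nm^{-1/6}\rceil$. By Markov's inequality, an honest run is accepted with probability $1-O(m^{-1/6})$. Letting first $n$ and then $m$ tend to infinity in Eq. (8), we obtain

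$$
\boxed{\;\frac{\ell}{n(m+w)}\ge R_m-O(\varrho)-o(1).\;} \tag{14}
$$

Appendix C gives the matching upper bound. Even for a *trusted* phase-symmetric Gaussian source, no extractor obtains asymptotically more than $R_N+O(\varrho)$ bit per sample from $N$ samples of an ideal ADC.

The two expressions have the same limit. Let $f_X>f_Q>0$ be the power spectra of the signal and of the vacuum, with absolutely summable autocorrelations. By the eigenvalue distribution theorem for products and inverses of Toeplitz matrices [16], both $R_m$ and $R_N$ tend to the frequency average of $\frac12\log(2\pi ef_X/\Delta^2)-S(f_X/f_Q)$.

Up to the resolution term $O(\varrho)$, trusting the source therefore brings no gain in rate. When $\Sigma=\nu C$, the trusted source is white thermal light. This is itself an allowed attack for any phase process, so Eq. (14) is then optimal within our model.

## III. System characterization

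Equations (8) and (9) require the ADC parameter $\Delta$, the detector memory $w$, the gain $g$ and the phase parameters. The excess noise does not have to be characterized for security, since the protocol tests it in every run.

For the gain, $\det C$ is a product of finite-past prediction variances, each at least as large as the infinite-past one [16]. We may thus take

$$
g^2=\exp\int_0^{2\pi}\frac{d\lambda}{2\pi}\ln f_Q(\lambda),
$$

which is also the gain used in Ref. [4]. A lower bound on $f_Q$ suffices, and the transfer-function measurement of Ref. [2] provides one.

For the phase we use the standard model of a laser with intrinsic linewidth $\Gamma$, a Wiener process whose variance grows at the rate $2\pi\Gamma$ [17]. Any additional independent phase noise can be given to the adversary in advance. Conditioned on the past, the phase at $t_j$ is Gaussian with variance

$$
s^2=2\pi\Gamma\tau,
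$$

and it is independent of the increments inside block $j$. The shift in Eq. (2) acts on this single Gaussian variable. We distinguish two regimes.

*Long delay.* Modulo $2\pi$, the centered variable has density $\frac1{2\pi}\left[1+2\sum_{k\ge1}e^{-k^2s^2/2}\cos k\theta\right]$. Put $\zeta=2\sum_{k\ge1}e^{-k^2s^2/2}$. If $\zeta<1$, the ratio of any two values of the density is bounded, and Eq. (2) holds with

$$
\varphi=\frac\pi2,\qquad\kappa=\frac{1+\zeta}{1-\zeta},\qquad\eta=0. \tag{15}
$$

In particular, $\Gamma\tau\ge2$ gives $\kappa\le1.01$.

*Short delay.* Under the shifted distribution, the log-likelihood ratio of the shifted to the unshifted variable is $\varphi^2/(2s^2)+(\varphi/s)\xi$, with $\xi$ standard normal. Equation (2) holds with $\eta$ equal to the probability that this exceeds $\ln\kappa$. Since $\Pr[\xi>17/6]<0.003$, for any $0<s\le3\pi/2$ we may take

$$
\varphi=s/3,\qquad\kappa=e,\qquad\eta=0.003. \tag{16}
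$$

An adversary who locks to the LO with a small residual error $s$ therefore lowers Eq. (9) by only about $\log(3/s)$ bit.

## IV. Randomness extraction

As an illustration we evaluate Eq. (8) for the 16 bit, 1 GSample/s detector of Ref. [2]. The unfavorable ends of the confidence intervals in its Table I give, in ADC units,

$$
\sigma^2=4.05\times10^7,\qquad g^2=0.67\times10^7.
$$

Here we follow Ref. [2] in identifying $g^2$ with the difference of the conditional signal and noise variances, which is exact when the spectra are proportional [4]. For an ideal ADC, $\Delta=1$, Ref. [2] certified 10.74 bit per sample before hashing losses.

The remaining inputs are assumptions of the example, not measured values. They are the linewidth, a memory of $w=20$ samples, and honest blocks that are independent with $\Sigma\ge10^5$. The last assumption affects only the abort probability.

We choose $m=2000$, so that $T=2.02\,\mu$s, and $\gamma=0.16$. With Hadamard's inequality $(\det\Sigma)^{1/m}\le\sigma^2$, Eq. (9) gives, for $\varphi=\pi/2$,

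$$
h/m\ge26.3272-14.6829-0.1071,\qquad\text{so}\qquad h\ge23074 .
$$

An honest block can be flagged in two ways.

- The ADC range is $5.149\sigma$, so a block overflows with probability below $5.45\times10^{-4}$.
- A cell lies in $G$ whenever $y^T\Sigma^{-1}y\le1.153\,m$. By the Chernoff bound this fails with probability at most $e^{-1000(0.153-\ln1.153)}<2.5\times10^{-5}$.

A second Chernoff bound shows that an honest run aborts with probability below $10^{-11}$ for $(n,K)=(10^6,750)$ and for $(10^7,6300)$. Table I lists the resulting rates.

| Linewidth $\Gamma$ | Delay $\tau$ | Phase bound | $n$ | Run time | $L$ at most | Bit per sample |
|---|---|---|---|---|---|---|
| 1 MHz | $T$ | Eq. (15) | $10^6$ | 2.02 s | 14 100 | 11.26 |
| 100 kHz | $10\,T$ | Eq. (15) | $10^6$ | 2.02 s | 23 300 | 11.15 |
| 10 kHz | $100\,T$ | Eq. (15) | $10^7$ | 20.2 s | 208 100 | 11.18 |
| 1 kHz | $T$ | Eq. (16) | $10^6$ | 2.02 s | 52 900 | 6.37 |

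**Table I.** Secure length per acquired sample from Eq. (8), for $\epsilon=10^{-10}$. Discarded samples, saturation and finite-size terms are included. In the last row the adversary tracks the LO to $s=0.113$ rad, and $h\ge13600$.

Neither these rates nor the value 10.74 include digitization error. In our analysis it enters through $\Delta$, which lowers $h/m$ by $\log\Delta$ and calls for a correspondingly larger margin $\gamma$.

## V. Conclusion

We have shown that a homodyne QRNG with a free-running LO is secure against non-Gaussian, non-stationary and entangled sources. For long delays its rate exceeds the bounds previously certified for a trusted Gaussian source, and it asymptotically matches the best rate that such a source allows. The total failure probability is $\epsilon$ plus the failure probabilities of the calibration and of the seed.

The detector remains trusted to be linear and to have finite memory. The laser must be isolated, so that it cannot be injection-locked and its light cannot return to the signal port within the delay. An implementation would need a lower bound on the intrinsic linewidth. It would also have to hash a whole run at once, which is more demanding than the short blocks of Ref. [2], and we make no claim about real-time throughput. The optimal rate for short delays, and the optimal rate for an ADC of fixed range, remain open.

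## Appendix A: Proof of the counting bound

Note that $r\ge2$. Define $b>0$ and $a\in(0,1)$ by

$$
b=\frac1{18\kappa r},\qquad1-a^2=\frac1{3r}+6b\le\frac{2}{3r}\le\frac13 .
$$

### 1. Reduction to product operators

The spectrum of $D$ consists of non-negative integers. With $z=ae^{i\vartheta}$ we therefore have

$$
\Pi=\int_0^{2\pi}\frac{d\vartheta}{2\pi}\Big(\sum_{k=0}^Kz^{-k}\Big)z^{D}.
$$

Moreover, $1-\Pi'\le(1+b)^{D'-K'}$ and $\sum_{k=0}^Ka^{-2k}\le3r\,a^{-2K}$. The Cauchy–Schwarz inequality and Parseval's identity give

$$
\|(1-\Pi')\Pi\psi_\theta\|^2\le\frac{3r\,a^{-2K}}{(1+b)^{K'}}\int_0^{2\pi}\frac{d\vartheta}{2\pi}\,\langle\psi_\theta|\bigotimes_jO_j(z)|\psi_\theta\rangle, \tag{A1}
$$

where $O_j(z)=\bar z^{P_j}(1+bQ_j)z^{P_j}$.

### 2. Bound for one block

We drop the index $j$. Since $z^P=1-(1-z)P$, every vector $v$ satisfies

$$
\|Qz^Pv\|^2\le(\|Qv\|+2\|Pv\|)^2\le3\|Qv\|^2+6\|Pv\|^2 .
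$$

Using also $\bar z^Pz^P=1-(1-a^2)P$, we obtain

$$
0\le O(z)\le1+\frac Wr,\qquad W=\alpha Q-\beta P,\qquad\alpha=\frac1{6\kappa},\quad\beta=\frac13. \tag{A2}
$$

The upper bound does not depend on $\vartheta$.

For any two projectors,

$$
(\alpha+\beta)(\alpha Q+\beta P)-W^2=\alpha\beta(P+Q)^2\ge0 .
$$

As $\alpha+\beta\le\frac12$, this gives $W^2\le\frac12(\alpha Q+\beta P)$. We also have $W\le\frac16$, and $e^x\le1+x+\frac23x^2$ for all $x\le\frac16$. Hence

$$
e^W\le1+\tfrac43\alpha Q-\tfrac23\beta P=1+\frac2{9\kappa}(Q-\kappa P).
$$

Equation (5) now yields

$$
\mathbb E_j\,e^{W_j}\le e^{2\eta/(9\kappa)}. \tag{A3}
$$

### 3. Average over the correlated phase

We sort the blocks into $r$ classes according to $j$ modulo $r$, a standard device for dependent random variables [18]. For fixed $\theta$, the operators $1+W_j/r$ are positive and commute. The inequality of arithmetic and geometric means, together with $(1+W_j/r)^r\le e^{W_j}$, gives

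$$
\bigotimes_jO_j(z)\le\bigotimes_j\Big(1+\frac{W_j}r\Big)\le\frac1r\sum_{l=1}^r\ \bigotimes_{j\equiv l}e^{W_j}. \tag{A4}
$$

Take one class, let $j$ be its last block, and condition on the phase up to $t_j-\tau$. This fixes the reduced state of $A_1\cdots A_j$. It also fixes the operators $W_{j-r},W_{j-2r},\dots$, because block $j-r$ ends at $t_j-(r-1)T\le t_j-\tau$.

All factors are positive, so Eq. (A3) lets us replace $e^{W_j}$ by $e^{2\eta/(9\kappa)}$. We repeat this for each of the at most $n/r+1$ blocks of the class, from last to first. Inserting the result into Eq. (A1) and using $3e^{2/9}<4$, we find

$$
\mathbb E_\theta\|(1-\Pi')\Pi\psi_\theta\|^2\le4r\,a^{-2K}(1+b)^{-K'}e^{2\eta n/(9\kappa r)}. \tag{A5}
$$

Finally,

$$
\ln a^{-2}\le3\ln(3/2)\,(1-a^2)\le\frac{0.82}r,\qquad\frac1{\ln(1+b)}\le\frac1b+\frac12\le18.25\,\kappa r .
$$

The right-hand side of Eq. (A5) is therefore at most $\epsilon^2/16$ once

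$$
K'\ge18.25\,\kappa r\left[\frac{0.82K}r+\frac{2\eta n}{9\kappa r}+\ln\frac{64r}{\epsilon^2}\right].
$$

The value in Eq. (6) satisfies this condition, which proves Eq. (7).

## Appendix B: The test that attains the optimal rate

The constants in this appendix depend only on $\nu_\pm$. We drop the block index and set $\varphi=\pi/2$. We rotate $\hat q$ and $\hat p$ by the orthogonal matrix that diagonalizes $C^{-1/2}\Sigma C^{-1/2}$, so that honest outcomes $q_i$ are independent with variances $\nu_i$.

With $\hat n_i=(\hat q_i^2+\hat p_i^2-2)/4$, define

$$
\beta_i=\ln\frac{\nu_i+1}{\nu_i-1},\qquad\hat H=\sum_i\beta_i\hat n_i,\qquad E_0=\sum_i\beta_i\frac{\nu_i-1}2,\qquad B=\sum_i\beta_i .
$$

For a slack $\delta=m^{2/3}+c_0\varrho m$, with a constant $c_0$ fixed below, choose

$$
G=\Big\{y:\ \sum_i\beta_iq_i^2\le\sum_i\beta_i\nu_i+\delta,\quad\sum_i\frac{q_i^2}{\nu_i}\ge m-\delta\Big\},\qquad Q=\mathbf 1[\hat H>E_0+2\delta].
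$$

### 1. Honest blocks

By Chebyshev's inequality, both sums lie within $m^{2/3}$ of their means with probability $1-O(m^{-1/3})$. In that case $\|q\|=O(\sqrt m)$. Within a cell, $q$ moves by at most $\varrho\sqrt m$, so each sum moves by at most $c_0\varrho m$ for a suitable $c_0$. The whole cell then lies in $G$. A range of $2\sigma\sqrt{\ln m}$ makes the overflow probability of a block $O(1/m)$.

### 2. Overlap

The thermal state $\rho_{\rm th}\propto e^{-\hat H}$ has mean energy $E_0$ and entropy $\sum_iS(\nu_i)$. Therefore

$$
1-Q\le e^{E_0+2\delta}e^{-\hat H}=2^{\sum_iS(\nu_i)}e^{2\delta}\rho_{\rm th}.
$$

In this state $\hat y$ is Gaussian with covariance $\Sigma$. On $G$ its density is at most $e^{-(m-\delta)/2}/\sqrt{\det(2\pi\Sigma)}$. For a cell $I\subset G$, taking the trace over the $m$ modes, we get

$$
\|\mathbf 1_I(\hat y)(1-Q)\|^2\le\operatorname{tr}\left[\mathbf 1_I(\hat y)(1-Q)\right]\le2^{-mR_m}e^{5\delta/2}.
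$$

This is the value of $h$ in Eq. (13).

### 3. Comparison of $Q$ with $P$ and $P'$

We use a fictitious heterodyne measurement as an intermediary, in the manner of the energy test of Ref. [19]. Its outcomes $\tilde q$ and $\tilde p$ are distributed, separately, as $\hat q$ and $\hat p$ with added standard normal noise. Let $M$ be the POVM element of the event

$$
\Lambda:=\tfrac14\sum_i\beta_i(\tilde q_i^2+\tilde p_i^2)>E_0+B+\delta .
$$

This event requires that $\sum_i\beta_i\tilde q_i^2$ or $\sum_i\beta_i\tilde p_i^2$ exceed $\sum_i\beta_i(\nu_i+1)+2\delta$. Given a value of $\hat y$ in $G$, the first sum has mean at most $\sum_i\beta_i(\nu_i+1)+\delta$ and variance $\sum_i\beta_i^2(4q_i^2+2)=O(m)$. The same holds for the second sum, given a value of $\hat y'$ in $G$. Chebyshev's inequality and the union bound apply to every state, so

$$
M\le P+P'+O(m/\delta^2). \tag{B1}
$$

On the other hand, $M$ is invariant under phase rotations of each mode and is thus diagonal in the Fock basis. In a Fock state, the variables $(\tilde q_i^2+\tilde p_i^2)/4$ are independent, with mean and variance $n_i+1$. If the state has energy $E>E_0+2\delta$, then

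$$
\Pr[\Lambda\le E_0+B+\delta]\le\frac{(E+B)\max_i\beta_i}{(E-E_0-\delta)^2}=O(m/\delta^2),
$$

uniformly in $E$. For large $m$ this implies $M\ge Q/2$, and Eq. (B1) gives

$$
Q\le2P+2P'+O(m^{-1/3}).
$$

Averaging with $\mathbb E_jP'\le\kappa\,\mathbb E_jP$ completes the proof of Eq. (13).

## Appendix C: Comparison with a trusted source

Consider $N$ samples whose modes are in the state $\rho_{\rm th}$ of Appendix B, with the purification held by $E$. Let the ADC have ideal bins of width $\Delta$ and unlimited range. A finite range can only lower the conditional entropy. With $\mathsf S$ the von Neumann entropy,

$$
H(\bar X|E)=H(\bar X)+\sum_kp_k\,\mathsf S(\rho_{E|k})-\sum_iS(\nu_i). \tag{C1}
$$

For the first term, let $\tilde y$ be uniformly distributed on the observed cell. Its differential entropy is $H(\bar X)+N\log\Delta$. Because $\|\tilde y-y\|\le\Delta\sqrt N$ and $\Sigma\ge\lambda_0$, we have $\mathbb E\,\tilde y^T\Sigma^{-1}\tilde y\le N(1+\varrho)^2$. Bounding the entropy by the cross-entropy with the Gaussian of covariance $\Sigma$ gives

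$$
H(\bar X)\le\tfrac12\log\det(2\pi e\Sigma)-N\log\Delta+O(\varrho N).
$$

For the second term, each mode is purified by a two-mode squeezed vacuum. Given $q_i$, the adversary's mode is in a pure Gaussian state whose $q$ quadrature has mean $q_i\sqrt{\nu_i^2-1}/\nu_i$ and variance $1/\nu_i$ [2]. After a fixed squeezing, this is a coherent state of amplitude $\frac12q_i\sqrt{\nu_i-1/\nu_i}$.

Displacing by the amplitude at the center of the cell leaves at most $\nu_+\varrho^2/4$ photons per mode on average. Thermal states maximize the entropy at fixed photon number, so

$$
\mathsf S(\rho_{E|k})\le N\,S(1+\nu_+\varrho^2/2)=O(\varrho N).
$$

Equation (C1) thus gives $H(\bar X|E)\le N[R_N+O(\varrho)]$.

Now let any extractor with a public seed produce $\ell$ bits that are $\epsilon$-secure, with acceptance probability $p_{\rm acc}$. Its output, including the abort symbol, has conditional entropy at most $H(\bar X|E)$. The ideal output has conditional entropy at least $p_{\rm acc}\ell$. For classical-quantum states with $d$ classical values and trace distance at most $\epsilon$, conditional entropies differ by at most $\epsilon\log d+2$ [20]. With $d=2^\ell+1$ we conclude that

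$$
(p_{\rm acc}-\epsilon)\,\ell\le N\left[R_N+O(\varrho)\right]+3,
$$

which is the upper bound used in Sec. II C.
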